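\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\blk}[1]{\langle #1\rangle}
\newcommand{\minP}{\min\nolimits_P}
\newcommand{\maxP}{\max\nolimits_P}

\begin{document}
\title{A Short Proof of the Characterization of Baxter Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meehan showed that the Baxter posets are exactly the adjacency posets of diagonal rectangulations.
We give a short, self-contained proof of this theorem.
Given a Baxter poset, we write down its rectangulation as a table of minima and maxima.
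Given an adjacency poset, we obtain the required planar embedding by plotting any linear extension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Among the many families enumerated by the Baxter numbers
$$B(n)=\frac{2}{n(n+1)^2}\sum_{k=1}^n \binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}$$
are Baxter permutations \cite{chung}, twin binary trees \cite{dulucq}, and diagonal rectangulations \cite{ackerman,felsner,drec}.
Meehan \cite{meehan} added a family of labeled posets to this list by characterizing the posets that record the adjacencies in a diagonal rectangulation.
In this paper, we reprove her characterization directly from the definitions.

A \emph{diagonal rectangulation} of size $n$ is a tiling of a square by $n$ rectangles, each of whose interiors meets the diagonal from the top-left corner to the bottom-right corner.
Number the rectangles by $[n]=\{1,\ldots,n\}$ in the order in which this diagonal meets them.
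The \emph{adjacency poset} \cite{felsner,drec} is the order on $[n]$ generated by putting $x$ below $y$ whenever the top or right side of rectangle $x$ shares a segment with the bottom or left side of rectangle $y$.
Figure~\ref{fig:example} shows an example.

For a poset $P$ on $[n]$, we write $<_P$ for its order and $x\lessdot_P y$ when $y$ covers $x$.
The symbol $<$ refers to numerical order, and \emph{between} always means strictly between in numerical order.
The \emph{components} of the open interval $(x,y)=\{u : x<_P u<_P y\}$ are those of its comparability graph, and $(x,y)$ is \emph{disconnected} if it has at least two.
A \emph{planar embedding} of $P$ is a Hasse diagram whose edges are line segments that meet only at common ends.
In a planar embedding of a bounded poset, $w$ is \emph{left of} $z$ if every maximal chain through $w$ crosses the horizontal line through $z$ strictly to the left of $z$.
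(Equivalently, $z$ lies to the right of the region swept out by these chains, which is the phrasing in \cite{meehan}.)

\begin{definition}[{\cite[Definition 1.1]{meehan}}]\label{def:baxter}
A \emph{Baxter poset} is a poset $P$ on $[n]$ with the following five properties.
\begin{enumerate}
\item $P$ is bounded, that is, it has a least and a greatest element.
\item Each element has at most two upper covers and at most two lower covers.
\item There is no chain $a<_P x\lessdot_P y<_P b$ with both $a$ and $b$ between $x$ and $y$.
\item Whenever $(x,y)$ is disconnected, $|x-y|=1$.
\item In some planar embedding of $P$, whenever $w$ and $z$ lie in different components of an open interval $(x,y)$ and $w$ is left of $z$, we have $w<x<z$.
\end{enumerate}
\end{definition}

The chains excluded by Condition 3 are the 2-14-3, 3-14-2, 2-41-3 and 3-41-2 chains of \cite{meehan}.
Remark~\ref{rem:reading} comments on the wording of Condition 5.

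\begin{theorem}[{\cite[Theorem 1.2]{meehan}}]\label{thm:main}
The Baxter posets are exactly the adjacency posets of diagonal rectangulations.
\end{theorem}

Our proof passes through two simpler descriptions of these posets.
For $i,j\in[n]$, given in either order, the \emph{block} $\blk{i,j}$ is the set of integers from $i$ to $j$ inclusive.
When a block $J$ has a least or a greatest element with respect to $P$, we denote it by $\minP J$ or $\maxP J$.
We call $P$ \emph{one-sided} if, for each cover $x\lessdot_P y$, either all integers $t$ between $x$ and $y$ satisfy $t<_P x$, or all of them satisfy $y<_P t$.

\begin{theorem}\label{thm:equiv}
For a poset $P$ on $[n]$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is a Baxter poset.
\item[(b)] $P$ satisfies Condition 3, and $\minP J$ and $\maxP J$ exist for every block $J$.
\item[(c)] $P$ is the adjacency poset of a diagonal rectangulation.
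\item[(d)] $P$ is bounded and one-sided.
\end{enumerate}
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is Meehan's.
It classifies the cover relations of an adjacency poset by configurations of rectangles, and it relies on Law and Reading's map from permutations to rectangulations \cite{drec}, whose fibers are classes of a lattice congruence of the weak order.
It also uses a local criterion for being a lattice \cite{bez}, the planarity of two-dimensional lattices, and an analysis of sequences of regions in a planar lattice.
The proof below needs none of these, and it quotes no outside result.

Several of our ingredients have antecedents.
The minima and maxima of blocks encode the twin binary trees of \cite{dulucq,giraudo,drec}, in the way that Cartesian trees \cite{vuillemin} encode range minima.
Thus Proposition~\ref{prop:build} is a coordinate form of the known gluing of twin trees \cite{ackerman,felsner,drec}.
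One-sided covers correspond to the left and right arcs of Reading \cite{arcs}.
That adjacency posets have only such covers can also be read from the description of the posets of a weak order congruence by arcs, in which covers are drawn on the plot of a permutation; see \cite{pilaud} and \cite[Section 2]{bnp}.
Lemma~\ref{lem:left} is a standard fact about planar lattices \cite{kelly}, and the induction in Lemma~\ref{lem:between} is similar in spirit to the proof of \cite[Lemma 2.1]{bez}.
For a recent account of adjacency posets, under the name weak posets, see \cite{acff}.

Section~\ref{rectangulations} recasts a diagonal rectangulation as a table.
In Section~\ref{adjposet}, we use this table to prove (b)$\Rightarrow$(c)$\Rightarrow$(d).
Section~\ref{characterization}, which concerns posets only, contains the proofs of (a)$\Rightarrow$(b) and (d)$\Rightarrow$(a).

\begin{figure}
\begin{tikzpicture}[scale=.55]
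\foreach \k in {1,...,7}{\fill[black!15] (\k-1,7-\k) rectangle (\k,8-\k);}
\draw[thick] (0,0) rectangle (7,7);
\draw[thick] (5,0)--(5,7) (0,3)--(5,3) (2,3)--(2,7) (0,6)--(2,6) (2,4)--(5,4) (5,1)--(7,1);
\foreach \c in {1,2}{
  \node at (\c-.5,6.5) {\small 1};
  \foreach \r in {2,3,4}{\node at (\c-.5,7.5-\r) {\small 2};}}
\foreach \c in {3,4,5}{
  \node at (\c-.5,3.5) {\small 4};
  \foreach \r in {1,2,3}{\node at (\c-.5,7.5-\r) {\small 3};}}
\foreach \c in {1,...,5}{
  \foreach \r in {5,6,7}{\node at (\c-.5,7.5-\r) {\small 5};}}
\foreach \c in {6,7}{
  \node at (\c-.5,.5) {\small 7};
  \foreach \r in {1,...,6}{\node at (\c-.5,7.5-\r) {\small 6};}}
\begin{scope}[shift={(9.5,-.5)}]
\draw[black!15] (1,1) grid (7,7);
\draw[thick] (5,1)--(2,2)--(1,3)--(3,6)--(6,7)--(7,5)--(5,1);
\draw[thick] (2,2)--(4,4)--(3,6);
\foreach \v/\h in {5/1,2/2,1/3,4/4,7/5,3/6,6/7}{
  \node[circle,draw,fill=white,inner sep=1.2pt] at (\v,\h) {\small \v};}
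\end{scope}
\end{tikzpicture}
\caption{A diagonal rectangulation viewed as a table, and its adjacency poset drawn on the plot of the linear extension $5214736$.}
\label{fig:example}
\end{figure}

\section{Diagonal Rectangulations}\label{rectangulations}

Rectangulations are considered up to homeomorphisms of the square that fix its corners.
As in \cite{meehan}, we work with the representative in the square $[0,n]^2$ whose rectangles cut the diagonal into $n$ equal pieces.

In this representative, every rectangle is a union of unit cells.
(This is taken as the definition in \cite[Section 2.4]{acff}.)
Indeed, suppose that two rectangles share a vertical segment, and let $p$ be the point where its line meets the diagonal.
The left rectangle contains a point of the diagonal higher than $p$, and the right rectangle contains one lower than $p$.
Hence $p$ lies on a side of one of them, so $p$ is one of the division points.
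Horizontal segments are treated in the same way.

Let $(r,c)$ be the cell in row $r$ from the top and column $c$ from the left.
We identify a diagonal rectangulation $D$ with the table whose entry $D(r,c)$ is the label of the rectangle containing this cell.
Diagonal rectangulations are then exactly the $n\times n$ tables with entries in $[n]$ such that $D(k,k)=k$ and the cells labeled $k$ form a rectangle, for each $k$.
Every such table satisfies
\begin{equation}\label{eq:range}
D(r,c)\in\blk{r,c}.
\end{equation}
For if rectangle $k$ contained a cell with $r,c>k$, it would contain the cell $(k+1,k+1)$, and similarly if $r,c<k$.

A \emph{step} is a move from a cell to its neighbor on the right or above.
The adjacency poset is generated by the relations $D(r,c)\leq D(r',c')$, one for each step from $(r,c)$ to $(r',c')$.
Steps are of two kinds.
\begin{itemize}
\item If $r>c$, then both cells are on or below the diagonal, and $\blk{r',c'}$ is obtained from $\blk{r,c}$ by deleting one end.
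\item If $r\leq c$, then both cells are on or above the diagonal, and $\blk{r',c'}$ is obtained from $\blk{r,c}$ by adding one end.
\end{itemize}
Finally, for $i\leq k\leq j$, sequences of steps lead from $(j,i)$ to $(k,k)$ and from $(k,k)$ to $(i,j)$.
So in the adjacency poset $Q$ of $D$,
\begin{equation}\label{eq:sandwich}
D(j,i)\leq_Q k\leq_Q D(i,j)\qquad\text{for all } i\leq k\leq j.
\end{equation}

\section{The adjacency poset of a diagonal rectangulation}\label{adjposet}

The table and the poset determine each other through the formula
\begin{equation}\label{eq:table}
D(r,c)=\begin{cases}\minP\blk{r,c} & \text{if } r\geq c,\\ \maxP\blk{r,c} & \text{if } r\leq c.\end{cases}
\end{equation}

\begin{proposition}\label{prop:onesided}
If $P$ is the adjacency poset of a diagonal rectangulation $D$, then \eqref{eq:table} holds, and $P$ is bounded and one-sided.
\end{proposition}

\begin{proof}
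Formula \eqref{eq:table} is the combination of \eqref{eq:range} and \eqref{eq:sandwich}.
Applied to the block $[n]$, it shows that $P$ is bounded.

A cover $x\lessdot_P y$ must be one of the generating relations, so it comes from a step.
If the step is of the first kind, then $x=\minP J$ and $y=\minP J'$, where $J'$ is the block $J$ with one end deleted.
Since $x\neq y$, the deleted end is $x$.
Every $t$ between $x$ and $y$ therefore lies in $J'$, and so $y<_P t$.
If the step is of the second kind, then $x=\maxP J$ and $y=\maxP J'$, where $J'$ is $J$ with one end added.
The added end is $y$, so every $t$ between $x$ and $y$ lies in $J$, and $t<_P x$.
\end{proof}

\begin{proposition}\label{prop:build}
Suppose that $P$ satisfies Condition 3 and that $\minP J$ and $\maxP J$ exist for every block $J$.
Then \eqref{eq:table} defines a diagonal rectangulation whose adjacency poset is $P$.
\end{proposition}

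\begin{proof}
Fix $k$.
Let $\blk{a,b}$ be the union of the blocks with least element $k$, and let $\blk{a',b'}$ be the union of the blocks with greatest element $k$, where $a,a'\leq k\leq b,b'$.
The cells labeled $k$ are those with
$$a\leq c\leq k\leq r\leq b\qquad\text{or}\qquad a'\leq r\leq k\leq c\leq b'.$$
All of them lie in the rectangle $R$ given by $a'\leq r\leq b$ and $a\leq c\leq b'$.
The blocks $\blk{a,b}$ and $\blk{a',b'}$ have only $k$ in common, so one of $a,a'$ equals $k$ and one of $b,b'$ equals $k$.
Hence no cell of $R$ has $r,c<k$ or $r,c>k$, and so every cell of $R$ is labeled $k$.
As $D(k,k)=k$, the table $D$ is a diagonal rectangulation.

Let $Q$ be its adjacency poset.
Shrinking a block can only raise its minimum, and enlarging a block can only raise its maximum.
So each step gives a relation of $P$, and thus every relation of $Q$ holds in $P$.
Conversely, let $x\lessdot_P y$ and $J=\blk{x,y}$.
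Then
$$\minP J\leq_P x\lessdot_P y\leq_P\maxP J,$$
and Condition 3 forces $x=\minP J$ or $y=\maxP J$.
In either case, \eqref{eq:table} and \eqref{eq:sandwich} give $x\leq_Q y$.
Hence $Q=P$.
\end{proof}

\section{Characterization of Adjacency Posets}\label{characterization}

Both remaining implications involve the following property of a poset $P$ on $[n]$.
\begin{itemize}
\item[(S)] If $w$ and $z$ lie in different components of an open interval $(x,y)$, then $x$ and $y$ are both between $w$ and $z$.
\end{itemize}
To see that Baxter posets have this property, we need one fact about embeddings.

\begin{lemma}\label{lem:left}
In a planar embedding of a bounded poset, one of any two incomparable elements is left of the other.
\end{lemma}

\begin{proof}
Let $w$ and $z$ be incomparable, with $w$ drawn no higher than $z$, and let $C$ and $C'$ be maximal chains through $w$ and $z$ respectively.
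These paths do not meet in the closed strip bounded by the horizontal lines through $w$ and $z$, since otherwise, by planarity, we could follow edges upward from $w$ to $z$.
So one path stays to the left of the other throughout the strip.
Which one it is can be read from $C$ and $z$ alone, and also from $C'$ and $w$ alone, so the answer is the same for all choices of $C$ and $C'$.
If it is $C$, then $w$ is left of $z$; otherwise $z$ is left of $w$.
\end{proof}

Let $w$ and $z$ lie in different components of an open interval $(x,y)$ of a Baxter poset.
By Lemma~\ref{lem:left} and Condition 5, $x$ is between $w$ and $z$.
By Condition 4, so is $y$.
Thus every Baxter poset satisfies (S).
The next lemma extends (S) to arbitrary incomparable pairs.

\begin{lemma}\label{lem:between}
Let $P$ satisfy Conditions 1 and 2 and property (S).
If $w$ and $z$ are incomparable, then each of their maximal common lower bounds, and each of their minimal common upper bounds, is between $w$ and $z$.
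\end{lemma}

\begin{proof}
The hypotheses are self-dual, so it is enough to treat a maximal common lower bound $x$.
We use downward induction on $x$ in $P$, for all pairs $w,z$ at once.

Choose $a$ and $b$ with $x\lessdot_P a\leq_P w$ and $x\lessdot_P b\leq_P z$.
The maximality of $x$ gives $b\nleq_P w$ and $a\nleq_P z$, and in particular $a\neq b$.
Let $y$ be a minimal common upper bound of $a$ and $b$, and put
$$A=\{u: a\leq_P u<_P y\},\qquad B=\{u: b\leq_P u<_P y\}.$$
By Condition 2, $(x,y)=A\cup B$.
By the minimality of $y$, no element of $A$ is equal or comparable to an element of $B$.
So $A$ and $B$ are the components of $(x,y)$.
By (S), after exchanging the roles of $w$ and $z$ if necessary, the elements of $A$ are numerically smaller than both $x$ and $y$, and those of $B$ are larger than both.

We claim that $w<x$.
This is clear if $w\in A$.
Otherwise $w\nless_P y$, and also $y\nleq_P w$ because $b\nleq_P w$, so $w$ and $y$ are incomparable.
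Choose a maximal common lower bound $u$ of $w$ and $y$ with $a\leq_P u$.
Then $u\in A$, so $u<x$ and $u<y$.
Since $x<_P u$, the induction hypothesis places $u$ between $w$ and $y$.
Therefore $w<u<x$.
The symmetric argument gives $x<z$.
\end{proof}

\begin{proposition}\label{prop:blocks}
If $P$ is a Baxter poset, then $\minP J$ and $\maxP J$ exist for every block $J$.
\end{proposition}

\begin{proof}
Suppose that $w\neq z$ are both minimal in the restriction of $P$ to $J$.
They are incomparable, and they have a maximal common lower bound because $P$ is bounded.
By Lemma~\ref{lem:between}, this bound belongs to $J$, a contradiction.
So $J$ has a least element, and dually a greatest element.
\end{proof}

We turn to one-sided posets.
In such a poset, an integer between the ends of a cover is comparable with both ends.
This gives the following observation at once.

\begin{lemma}\label{lem:nojump}
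Let $P$ be one-sided and let $t\in P$.
If each cover in a chain $u_0\lessdot_P\cdots\lessdot_P u_m$, with $m\geq1$, has an end incomparable with $t$, then the $u_i$ are all numerically smaller than $t$ or all numerically larger than $t$. \qed
\end{lemma}

\begin{proposition}\label{prop:plot}
Let $P$ be bounded and one-sided, and let $\sigma_1\cdots\sigma_n$ be any linear extension of $P$.
Placing each $\sigma_i$ at the point $(\sigma_i,i)$ gives a planar embedding of $P$.
In this embedding, if $w$ and $z$ are incomparable, then $w$ is left of $z$ if and only if $w<z$.
\end{proposition}

\begin{proof}
By one-sidedness, the vertices whose labels are between the ends of an edge are all higher than both ends or all lower than both ends.
So no vertex lies in the interior of an edge, and consequently two edges with a common end meet only there.

Now let edges $e$ and $f$ have four distinct ends $p<q<r<s$, with $p$ an end of $e$.
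If $e=pq$, then the edges are separated by a vertical line.
Otherwise their horizontal ranges overlap from $q$ to $r$, and it suffices to show that the same edge is the higher one at both of these abscissas.
If $e=ps$, this holds because the vertices $q$ and $r$ are on the same side of $e$.
If $e=pr$ and $f=qs$, suppose that the vertex $q$ is higher than the vertex $r$.
Then $q$ is above $e$ and $r$ is below $f$, so $f$ is the higher edge at both abscissas.
If instead $q$ is lower than $r$, then $e$ is the higher edge at both.
Thus the embedding is planar.

Let $w$ and $z$ be incomparable, say with $w$ drawn lower than $z$; the other case is dual.
Follow a maximal chain upward from $w$ until it first reaches a vertex higher than $z$.
Each earlier vertex $u$ on this path is incomparable with $z$, because $u$ is lower than $z$ and $w\leq_P u$.
By Lemma~\ref{lem:nojump}, the path stays on one side of the vertical line through $z$.
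It therefore crosses the horizontal line through $z$ to the left of $z$ exactly when $w<z$.
\end{proof}

\begin{proposition}\label{prop:isbaxter}
Every bounded one-sided poset $P$ is a Baxter poset.
\end{proposition}

\begin{proof}
Conditions 1 and 3 are immediate.
If two upper covers of $x$ were numerically on the same side of $x$, the nearer one would be between $x$ and the farther one, and the two would be comparable.
The same applies to lower covers, so Condition 2 holds.

Next we check (S).
Let $w$ and $z$ lie in different components of $(x,y)$.
Each cover in a saturated chain from $x$ to $y$ through $z$ has an end in the component of $z$, and that end is incomparable with $w$.
By Lemma~\ref{lem:nojump}, the numbers $x,y,z$ are on the same side of $w$.
Likewise $x,y,w$ are on the same side of $z$.
So $x$ and $y$ are between $w$ and $z$.
Condition 5 follows from (S) and Proposition~\ref{prop:plot}.

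For Condition 4, suppose that $(x,y)$ is disconnected and that some $t$ is between $x$ and $y$.
By (S), we can choose $w$ and $z$ in different components so that the sequence $w,x,t,y,z$ is numerically monotone.
Choose $p$ and $q$ with $w\leq_P p\lessdot_P y$ and $x\lessdot_P q\leq_P z$.
They lie in the components of $w$ and $z$ respectively, so by (S) the sequence $p,x,t,y,q$ is also monotone.
Both $x$ and $t$ are between the ends of the cover $p\lessdot_P y$, and $x<_P p$, so $t<_P p$.
Both $t$ and $y$ are between the ends of the cover $x\lessdot_P q$, and $q<_P y$, so $q<_P t$.
Then $q<_P p$, although $p$ and $q$ lie in different components.
This contradiction shows that $|x-y|=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:equiv} and \ref{thm:main}]
Propositions~\ref{prop:blocks}, \ref{prop:build}, \ref{prop:onesided} and \ref{prop:isbaxter} give, in this order, (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a).
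Theorem~\ref{thm:main} is the equivalence of (a) and (c).
\end{proof}

\begin{remark}
The adjacency relation of every diagonal rectangulation is acyclic \cite[Remark 6.7]{drec}, and \eqref{eq:table} recovers the rectangulation from the resulting poset.
Since there are $B(n)$ diagonal rectangulations of size $n$ \cite{ackerman,felsner,drec}, we recover Meehan's count of $B(n)$ Baxter posets on $[n]$.
\end{remark}

\begin{remark}
In proving (a)$\Rightarrow$(b), we used Conditions 4 and 5 only to obtain (S).
These two conditions can therefore be replaced by (S) in Definition~\ref{def:baxter}, and planarity need not be assumed.
\end{remark}

\begin{remark}\label{rem:reading}
In the arXiv version of \cite{meehan}, Condition 5 is stated for $w,z$ in a disconnected interval $(x,y)$, without the words ``in different components.''
The discussion after the definition and the proof given there show that this restriction is intended.
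It is also necessary.
In Figure~\ref{fig:example}, the incomparable elements $1$ and $4$ lie in the same component of the disconnected interval $(5,6)$, and $5$ is not between them.
The same phenomenon occurs in \cite[Figure 5]{meehan}.
\end{remark}

\end{document}
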